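\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ml}{\mathsf{l}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{Interpolation for Brill--Noether curves via forms on $C\times C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interpolation theorem of Larson and Vogt for normal bundles of Brill--Noether curves. It is valid in every characteristic and uses no computer calculation.
\end{abstract}

\maketitle

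\section{Introduction}

Counting the points through which a curve can be drawn is among the oldest problems of geometry. In projective space it takes the following form.

\begin{question}
Through how many general points of $\pp^r$ does there pass a curve of degree $d$ and genus $g$ with general moduli?
\end{question}

We work over an algebraically closed field of any characteristic. When $\rho=(r+1)d-rg-r(r+1)$ is nonnegative, exactly one component of the space of nondegenerate stable maps to $\pp^r$ dominates $\overline M_g$. Its points are the \defi{BN-curves}. We take $r\geq3$, so that a general BN-curve $C$ is smooth and embedded. (For $r\leq2$ the normal sheaf is zero or a nonspecial line bundle, and there is nothing to prove.) The component has dimension $\chi(N_C)=(r+1)d-(r-3)(g-1)$, and a point imposes $r-1$ conditions on it. Their independence is governed by the following property of $N_C$.

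\begin{defin}
A vector bundle $E$ on a smooth curve \defi{satisfies interpolation} if $H^1(E)=0$ and, for a general effective divisor $D$ of each degree, $H^0(E(-D))=0$ or $H^1(E(-D))=0$.
\end{defin}

\begin{thm}[Larson--Vogt]\label{main}
Let $C\subset\pp^r$ be a general BN-curve of degree $d$ and genus $g$. Then $N_C$ fails to satisfy interpolation exactly in the following cases:
\begin{enumerate}
\item $(d,g,r)\in\{(5,2,3),(6,4,3),(6,2,4),(7,2,5),(10,6,5)\}$;
\item the characteristic is $2$, $g=0$, and $d\not\equiv1 \pmod{r-1}$.
\end{enumerate}
\end{thm}

\begin{cor}[Larson--Vogt]\label{points}
A BN-curve of degree $d$ and genus $g$ passes through $n$ general points of $\pp^r$ if and only if $(r-1)n\leq(r+1)d-(r-3)(g-1)$, except when $(d,g,r)$ is $(5,2,3)$, $(6,4,3)$, $(7,2,5)$ or $(10,6,5)$.
\end{cor}

In characteristic zero, rational curves were treated by Sacchiero \cite{sac}, points on canonical curves by Stevens \cite{st1,st2}, nonspecial curves by Atanasov, Larson and Yang \cite{aly}, and curves in $\pp^3$ and $\pp^4$ in \cite{p3,p4}. The full statements are Theorems 1.4 and 1.2 of \cite{lv}. The proof given there is a five-parameter induction with about ten inductive moves. A long analysis of inequalities covers $r\geq14$. For smaller $r$ a computer search leaves thirty cases, which are settled individually. Recent work on stability of normal bundles \cite{survey,liu} uses the theorem as an input.

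The proof below uses no result of \cite{aly} or \cite{lv}. It replaces their combinatorics by four ideas.
\begin{enumerate}
\item Serre duality turns interpolation into a problem about forms on $C\times C$ that are singular along the diagonal. The two factors play symmetric roles, so the rank of the bundle can be exchanged with the size of the twist.
\item By attaching secant lines to another secant line, we can fill two fibers of $C\times C$ at once. With the symmetry, this leaves just two inductive moves.
\item Special curves are built from rational normal curves in hyperplanes. If each of these is attached mostly to the previous one, then all but the first contribute only general modifications.
\item Canonical curves of even genus are handled by a single explicit nodal curve.
\end{enumerate}

Several ingredients are borrowed. Degeneration to $1$- and $2$-secant lines, followed by projection, is the method of \cite{aly}. From \cite{lv} come the rational curves in hyperplanes, the use of their perfectly balanced normal bundles, the collision of $r-1$ lines in \eqref{period}, and the explanation of the exceptions. The limit (S) in Section~\ref{sec:arches} is an elementary relative of the specialization in \cite[\S7]{lv}. Our space of forms is the kernel of Wahl's Gaussian map \cite{wahl}, its symmetry is a form of Gale duality \cite{ep}, and restricting to fibers is Hirschowitz's m\'ethode d'Horace \cite{hir}. Reducible canonical curves were applied to this problem by Stevens \cite{st1}.

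\subsection*{Structure of the paper}
Section~\ref{sec:counter} treats the exceptions and Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:overview} reduces the theorem to six propositions. These are proved in Sections~\ref{sec:induct}--\ref{sec:canonical}, using the degenerations of Section~\ref{sec:degen}.

\section{Counterexamples}\label{sec:counter}

\subsection{The five triples}
These curves are nonspecial or canonical, so they lift to characteristic zero, and interpolation would pass to the lift. We may therefore work in characteristic zero. The general curve then lies on a smooth surface $S$: a scroll of degree $r-1$ if $g=2$, a quadric if $g=4$, and a quintic del Pezzo surface if $g=6$. In these three cases $N_{C/S}\subset N_C$ has degree $12$, $18$, $20$. For $D$ of degree $10$, $12$, $13$ respectively, Riemann--Roch gives $H^0(N_{C/S}(-D))\neq0$. But $\chi(N_C(-D))$ equals $(r-3)(r-5)$, $0$, $-2$, and so is never positive. Hence interpolation fails.

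For the four triples in Corollary~\ref{points}, the surface $S$ moves in a family of dimension $9$, $9$, $29$, $35$. The flat limits of $S$ in characteristic $p$ move in families of no larger dimension. A point imposes $r-2$ conditions on a surface, so $C$ contains at most $9$, $9$, $9$, $11$ general points, instead of $10$, $12$, $10$, $12$.

\subsection{Rational curves in characteristic $2$}
Write a parametrization of $C$ as $f_0(x^2)+xf_1(x^2)$. The tangent line is spanned by $f_0(x^2)$ and $f_1(x^2)$, so the Gauss map factors through Frobenius. Hence all summands of $N_C^\vee(1)$ have even degree. Under interpolation these degrees differ by at most one, so they are equal. Their sum is $2-2d$, and thus $r-1$ divides $d-1$.

\section{Preliminaries}\label{sec:prelim}

For a curve in $\pp^r$ we put $\beta=r-1$. We write $t^+=\max(t,0)$.

\subsection{Modifications and interpolation}
Let $p$ be a smooth point of a nodal curve $X\subset\pp^r$, and let $w\notin T_pX$. The dual of the modification $N_X[p\to w]$ is the sheaf of conormal sections annihilating $w$ at $p$. We write $N_X[\leadsto Y]$ for the modification toward the tangent lines of a curve $Y$ at its points of attachment to $X$. If $X\cup Y$ is nodal, then $N_{X\cup Y}|_X=N_X[\leadsto Y]$ by \cite[Corollary 3.2]{hh}.

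A bundle $E$ satisfies interpolation if and only if there are effective divisors $D_\pm$ with
\[H^1(E(-D_-))=0,\qquad H^0(E(-D_+))=0,\qquad \deg D_+\leq\deg D_-+1.\]
On a nodal curve we take this as the definition, with $D_\pm$ in the smooth locus. It is an open condition.

\begin{lem}\label{glue}
\begin{enumerate}
\item Let $E$ be a bundle on a nodal curve $X\cup_\Gamma R$, with $R\simeq\pp^1$ and $E|_R\simeq\O(a)^\beta$, where $a\geq\#\Gamma-1$. If $E|_X$ satisfies interpolation, so does $E$.
\item Let $E$ satisfy interpolation on a smooth curve, and let $q$ be a general point. Any set of directions spanning $E|_q$ contains some $w$ for which $E[q\to w]$ satisfies interpolation.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Twist down by $a-\#\Gamma+1$ points of $R$. Sections on $R$ then restrict isomorphically to $\Gamma$, so the cohomology is that of the restriction to $X$.

(2) Take $D_-$ of maximal degree. Then $E^\vee\otimes K(D_+)$ has a nonzero section, which is nonzero on some $w$ at $q$. The modification lowers $h^1(E(-D_+))$ by one, so the same $D_\pm$ work.
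\end{proof}

\subsection{Forms on $C\times C$}
Let $M,L$ be line bundles on a nodal curve $X$, with spaces of sections $W,V$. In local trivializations these give maps $\mm\colon X\to W^*$ and $\ml\colon X\to V^*$. We view $G\in W\otimes V$ as a bilinear form, and abbreviate $G(\mm(x),\ml(y))$ to $G(x,y)$. Define
\[K(X)=\{G\in W\otimes V: G(\mm,\ml)=0 \text{ in }\O_X,\quad G(\mm,d\ml)=0\text{ in }\Omega_X\}.\]
Concretely, $G$ is singular along the diagonal of each component. At a node with branch parameters $\xi,\eta$, the relation $\xi\,d\eta=-\eta\,d\xi$ adds the condition
\begin{equation}\label{node}
G(\partial_\xi\mm,\partial_\eta\ml)=G(\partial_\eta\mm,\partial_\xi\ml).
\end{equation}
If $V$ immerses $X$ in $\pp^r$ and $W=H^0(M)$, then $K(X)=H^0(N_X^\vee\otimes L\otimes M)$.

\begin{lem}\label{dual}
Let $C\subset\pp^r$ be smooth of genus $g$ and degree $g+r+e$, with $e\geq0$. Let $E=N_C[p_1\to w_1]\cdots[p_s\to w_s]$, and put $z=4g+2e+s$. For $M$ general of degree $g+\alpha+1$, let $k(\alpha)$ be the dimension of the space of $G\in K(C)$ with all $G(p_i,w_i)=0$. Suppose that $k(\alpha)\leq(\alpha\beta-z)^+$ for all $\alpha\geq1$, and that
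\begin{equation}\label{small}
g(\beta-4)\leq\beta(\beta+4).
\end{equation}
Then $E$ satisfies interpolation.
\end{lem}

\begin{proof}
We have $k(\alpha)=h^0(E^\vee\otimes L\otimes M)$, and this bundle has Euler characteristic $\alpha\beta-z$. Also $k(0)=0$, since then $M(-2c)$ has no sections for general $c\in C$. Let $\alpha$ be $\lfloor z/\beta\rfloor$ or $\lfloor z/\beta\rfloor+1$, and let $D$ be general of degree $\alpha+r+e+3$. By \eqref{small} this degree is at least $g$, so $M=K_C\otimes L^{-1}(D)$ is general of degree $g+\alpha+1$. Serre duality gives $h^1(E(-D))=k(\alpha)$. The two values of $\alpha$ provide $D_-$ and $D_+$.
\end{proof}

\subsection{Rows and columns}
Let $C$ be a general curve of genus $g$, and let $M,L$ be general of degrees $g+\alpha+1$ and $g+\beta+1$, with their complete linear series. Write $K_{\alpha,\beta}=K(C)$. Transposing $G$ exchanges $\alpha$ and $\beta$. We call $C\times\{c\}$ the \defi{row} $c$, and $\{c\}\times C$ the \defi{column} $c$. The following two facts, and their transposes, are used throughout.

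\begin{itemize}
\item[(R)] The restriction $G(\cdot,c)$ is a section of $M(-2c)$, a general line bundle with $\alpha$ sections. A divisor of degree $j\leq\alpha$, chosen independently of $M$, imposes $j$ conditions on these sections. The forms vanishing on the row make up $K_{\alpha,\beta-1}$, for the pair $(M,L(-c))$. We call passing to this subspace \defi{removing} the row. It turns a condition $\partial_2G(x,c)=0$ into $G(x,c)=0$. Since $L(-c)$ is general, $c$ may afterwards be regarded as a general point, independent of the new line bundles.
\item[(E)] Let $H$ be a space of forms, and $H_c$ the subspace vanishing on a given row. Then $j$ general points of that row cut $H$ down to dimension $\max(\dim H-j,\dim H_c)$. A general point of $C\times C$ cuts it down to dimension $(\dim H-1)^+$.
\end{itemize}
In particular $K_{\alpha,\beta}=0$ if $\alpha\leq0$ or $\beta\leq0$. We impose three kinds of conditions:
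\begin{itemize}
\item a \defi{pair} $\{u,v\}$: $G(u,v)=G(v,u)=0$;
\item a \defi{flag} at $(v,u)$: $G$ is singular at $(v,u)$, and $G(u,v)=0$;
\item a \defi{tail} at $x\in C$ toward $y\in V^*$: $G(x,y)=\partial_1G(x,y)=0$.
\end{itemize}
Let $\kappa(\alpha,\beta;g,\ell,e)$ be the dimension of the subspace of $K_{\alpha,\beta}$ cut out by $\ell$ general pairs and $e$ general tails. We omit $e$ when it is zero. For $g\geq1$, define $\kappa^\flat(\alpha,\beta;g,\ell)$ in the same way, using a curve of genus $g-1$ and one general flag. The \defi{expected value} of both is
\[t=\alpha\beta-4g-2\ell-2e.\]

\section{Overview}\label{sec:overview}

The heart of the proof is the first proposition below.

\begin{prop}\label{complete}
For $\alpha,\beta\geq1$ we have $\kappa(\alpha,\beta;g,\ell)\leq t^+$, with the following exceptions.
\begin{itemize}
\item[(a)] If $\alpha=\beta$, the bound is $\max(t^+,\sigma)$, where $\sigma=\binom{\alpha+1}2-3g-\ell$.
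\item[(b)] The bound is $t+1$ if $g=1$, $t=0$ and $|\alpha-\beta|=1$, or if $(\alpha,\beta;g,\ell)$ is one of
\[(2,4;2,0),\quad(4,2;2,0),\quad(3,3;2,0),\quad(4,4;3,2).\]
\end{itemize}
The same bounds hold for $\kappa^\flat$ when $g\geq1$ and $\alpha,\beta\geq2$.
\end{prop}

In (b) we have $t=0$, except for $(3,3;2,0)$, where $t=1$. Exception (a) matters only if $\ell\geq\alpha$. Indeed, $\sigma>t^+$ means that $g+\ell>\binom\alpha2$ and $3g+\ell<\binom{\alpha+1}2$. This gives $2g<\alpha$ and $\ell>(\alpha-1)^2/2$, whence $\ell\geq\alpha$.

\begin{prop}\label{tails}
If $e\geq1$, then $\kappa(\alpha,\beta;g,0,e)\leq t^+$, unless the characteristic is $2$, $g=0$ and $\beta\nmid e$.
\end{prop}

An \defi{arch} on $X\subset\pp^r$ is a rational normal curve $R$ in a hyperplane that meets $X$ quasitransversely in $r+1$ points. Attaching it raises the degree by $r-1$ and the genus by $r$, and lowers $\rho$ by one.

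\begin{prop}\label{onearch}
Let $r\geq5$, and let $C$ be a general curve of genus $g$ and degree $g+r+e$ satisfying \eqref{small}. Assume $g\geq1$, and $g\geq2$ if $r$ is odd. Assume also that $e=0$, or that $e\geq1$ and $g(\beta-4)\geq3\beta$. Then $N_C[\leadsto R]$ satisfies interpolation for a general arch $R$.
\end{prop}

\begin{prop}\label{chain}
For $C$ as in Proposition~\ref{onearch} and $h\geq1$, the normal bundle of a general BN-curve of degree $\deg C+h(r-1)$ and genus $g+hr$ satisfies interpolation.
\end{prop}

\begin{prop}\label{low}
Theorem~\ref{main} holds for special curves in $\pp^3$ and $\pp^4$.
\end{prop}

\begin{prop}\label{canonical}
Theorem~\ref{main} holds for canonical curves of even genus $g\geq8$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{sec:counter}, it remains to prove interpolation outside the listed cases. Call $(d,g)$ \defi{small} if $d\geq g+r$ and \eqref{small} holds. We show in Section~\ref{sec:lines} that then $\dim K(C)\leq\kappa(\alpha,\beta;g,0,d-g-r)$. So the small case follows from Lemma~\ref{dual} and Propositions~\ref{complete} and~\ref{tails}. The exceptions with $\ell=0$ in Proposition~\ref{complete} are the three curves of genus $2$.

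For $r\leq4$ all other curves are special, and Proposition~\ref{low} applies. Let $r\geq5$. If $(d,g)$ is not small, then $g>r$, and we replace it by $(d-r+1,g-r)$. This raises both $\rho$ and $d-g-r$ by one. Repeat until we reach a small pair $(d_0,g_0)$, and put $e=d_0-g_0-r$. If $e\geq1$, the previous pair violated \eqref{small}, so $g_0(\beta-4)>7\beta+4$. If $e=0$, then $g_0\geq1$, with equality only if we started from a canonical curve. Proposition~\ref{chain} therefore applies, except to canonical curves with $r$ odd. These are $(10,6,5)$ and the curves of Proposition~\ref{canonical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{points}]
The inequality is necessary by a dimension count. If $H^1(N_C(-p_1-\cdots-p_n))=0$, the evaluation map is smooth at $(C,p_1,\dots,p_n)$, hence dominant. For $(6,2,4)$ we need this with $n=9$, and it follows from $\kappa(2,3;2,0)=0$ as in Lemma~\ref{dual}. For rational curves in characteristic $2$, note that $\overline M_{0,n}(\pp^r,d)$ is proper over $\mathbb Z$ with irreducible fibers. Surjectivity of evaluation therefore specializes from characteristic zero. The four exceptions were treated in Section~\ref{sec:counter}.
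\end{proof}

\section{Basic degenerations}\label{sec:degen}

\subsection{Lines}\label{sec:lines}
A nodal curve $X$ with $H^1(M)=H^1(L)=0$ deforms, together with $M$, $L$ and their sections, to general smooth data. The sheaf of relative differentials of a family of nodal curves is flat over the base, so a limit of forms in $K$ lies in $K(X)$. Upper bounds may thus be checked on $X$, and after any specialization of the linear conditions.

First attach a line joining $\ml(x)$ to a point $y$, with $\mm$ constant on it. By \eqref{node} this imposes a tail. So a curve of degree $g+r+e$ can be replaced by a curve of degree $g+r$ with $e$ tails.

Next attach at $u$ and $v$ the line $\Lambda$ parametrized by
\[\tau\longmapsto\bigl(\mm(u)+\tau\theta\,\mm(v),\ \ml(u)+\tau\,\ml(v)\bigr),\]
where $\theta\neq0$ is a constant. This raises the genus by one and does not change $W$ or $V$. It imposes
\begin{equation}\label{secant}
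G(u,v)=G(v,u)=0,\qquad \partial_1G(u,v)=\theta\,\partial_2G(v,u),\qquad\partial_2G(u,v)=\theta\,\partial_1G(v,u).
\end{equation}
The limit is a flag at $(v,u)$ as $\theta\to\infty$, and a flag at $(u,v)$ as $\theta\to0$. So each unit of genus can be traded for a flag. In particular $\kappa\leq\kappa^\flat$.

\subsection{Arches}\label{sec:arches}
Write $T$ for the tangent bundle of $\pp^r$. A nondegenerate nodal curve with $H^1(T|_X)=0$ deforms along with every deformation of the abstract curve, so it is a BN-curve. This vanishing persists on attaching a $1$-secant line, a $2$-secant line, or an $(r+2)$-secant rational normal curve of degree $r$. In each case, $T$ twisted down by the nodes has no $H^1$ on the new component. These operations reach every $(d,g)$ with $\rho\geq0$ from a rational normal curve. So $H^1(T|_X)=0$ for a general BN-curve.

\begin{lem}\label{mono}
Let $X$ be a general BN-curve with $g\geq1$ and $\rho\geq1$. The monodromy group of its hyperplane sections is the full symmetric group. Hence arches on $X$ form an irreducible family. For a general arch $R$, the union $X\cup R$ is a BN-curve.
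\end{lem}

\begin{proof}
Specialize $X$ to $X'\cup\Lambda$, where $X'$ is a general BN-curve and $\Lambda$ is a $2$-secant line. Since $X'$ is not strange \cite[IV.3.9]{har}, a general hyperplane through a node is transverse to $X'\cup\Lambda$ elsewhere. Near the node the family has equation $\xi\eta=s$, so this hyperplane is a limit of tangent hyperplanes to the smooth fibers. Thus $X$ has a hyperplane section with one double point and otherwise simple points.

We now argue as in \cite{bh}. The variety of pairs (point of $X$, hyperplane through it) is smooth, hence locally irreducible, so the monodromy contains a transposition. The monodromy is doubly transitive, since the variety of triples (two distinct points, a hyperplane through both) is irreducible. So it is the symmetric group.

Finally, let $R$ pass through $r$ points of $X'$ and one point $z\in\Lambda$, and let $H$ be its hyperplane. Twisted down by the nodes on $X'$, the bundle $T$ is $\O^{r-1}\oplus\O(-1)$ on $R$ and $\O\oplus\O(-1)^{r-1}$ on $\Lambda$. Its sections span $T_zH$ and $T_z\Lambda$ respectively, and these together span $T|_z$. So $H^1(T|_{X'\cup\Lambda\cup R})=0$.
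\end{proof}

Consider $r+1$ smooth points of a nodal limit of $X$, in linear general position in a hyperplane. If the hyperplane is transverse to the curve at one of them, they deform to coplanar points of $X$: move the other $r$ freely, and let the last follow. Any rational normal curve through such points is therefore a limit of arches. We use this without comment.

Scale the points $p_j$ of an arch so that $\sum\ml(p_j)=0$. The arches through them are $s\mapsto\sum\ml(p_j)/(s-y_j)$, for distinct scalars $y_j$. The condition at $p_i$ is $G(p_i,w_i)=0$, where
\[w_i=\sum_{j\neq i}\frac{\ml(p_j)}{y_i-y_j}.\]
This formula gives the two limits that we need.
\begin{itemize}
\item[(P)] As $y_1\to y_2$, we have $w_1\to p_2$ and $w_2\to p_1$, so these two conditions become a pair. We can pair up any disjoint two-element subsets in this way. If afterwards $y_3\to y_1$, then $w_3$ tends to a point of the line $p_1p_2$ other than $p_1,p_2$.
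\item[(S)] Suppose $\{c,q_1\}$ and $\{c',q_2\}$ have been paired. Let $c'\to c$ in such a way that the $r$ limit points are independent. The terms $c,c'$ then dominate the relation $\sum\ml(p_j)=0$. So $w_i\to c$ at every unpaired point $p_i$, and its condition becomes $G(p_i,c)=0$.
\end{itemize}

\section{Inductive arguments}\label{sec:induct}

We prove Proposition~\ref{complete} by induction on $\alpha+\beta$.

Suppose first that $\beta=1$. Then $L$ immerses $C$ in $\pp^2$, and $N^\vee\otimes L\otimes M$ is a general line bundle of Euler characteristic $\alpha-4g$. A pair imposes vanishing at two general points, so $\kappa=t^+$. By symmetry we may now assume $2\leq\alpha\leq\beta$. When $g\geq1$ it suffices to bound $\kappa^\flat$.

\subsection{Genus zero}
Let $g=0$ and $\alpha=\beta$. Then $G=(x-y)^2F$, with $F$ of bidegree $(\alpha-1,\alpha-1)$. The map $F\mapsto F-F^{\mathrm t}$ has the symmetric forms as kernel and the alternating forms as image. Each pair imposes vanishing at a general point on both. Hence
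\[\kappa\leq\Bigl(\tbinom{\alpha+1}2-\ell\Bigr)^++\Bigl(\tbinom\alpha2-\ell\Bigr)^+=\max(t^+,\sigma).\]

If $\alpha<\beta$, put $j=\min(\ell,\alpha)$ and $f=\alpha-j$. If $f>0$, then $t/2\geq\binom{\alpha+1}2-\ell\geq f$. Specialize $j$ pairs to $\{c,q_i\}$. This puts $j$ points on the row $c$. After removing the row, there remain $j$ general points on the column $c$. By (R) and (E),
\[\kappa\leq f+\max\bigl(\kappa(\alpha,\beta-1;0,\ell-j)-j,\ \kappa(\alpha-1,\beta-1;0,\ell-j)\bigr).\]
Both terms in the maximum have expected value at most $t-f$. The only possible exception is (a) in the first term, when $\beta=\alpha+1$. It gives the bound $t/2+f\leq t^+$.

\subsection{Removing one row}
Let $g\geq1$ and $\ell+t^+\geq\alpha-2$. Put $j=\min(\ell,\alpha-2)$ and $f=\alpha-2-j\leq t^+$. Place the flag at $(v,c)$ and $j$ pairs at $\{c,q_i\}$. On the row $c$, the form vanishes on $2v+\sum q_i$. After removing the row, the flag becomes the pair $\{c,v\}$, and there remain $j$ general points on the column $c$. If that column is removed too, the pair leaves one general point. Therefore
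\[\kappa^\flat\leq f+\max\bigl(\kappa(\alpha,\beta-1;g-1,\ell-j+1)-j,\ \kappa(\alpha-1,\beta-1;g-1,\ell-j)-1,\ 0\bigr).\]
The first two terms have expected values $t-f$ and $t-f-(\beta-2-j)\leq t-f$. It remains to follow the exceptions.
\begin{itemize}
\item \emph{First term, type} (a). Here $\beta=\alpha+1$. If $f>0$, there is only one pair and (a) does not matter. If $f=0$, the resulting bound is $t/2+2-g$. This exceeds $t^+$ only for $g=1$ and $t=0$, as listed in (b).
\item \emph{First term, type} (b). There is at least one pair, so the expected value of $\kappa$ is zero, and the excess is absorbed if $j\geq1$. If $j=0$, then $\alpha=2$ or $\ell=0$, and the term must be $(2,3;1,1)$ or $(3,2;1,1)$. This gives the listed cases $(2,4;2,0)$ and $(3,3;2,0)$.
\item \emph{Second term, type} (a). Here $\alpha=\beta$, and the resulting bound is exactly $\sigma$.
\item \emph{Second term, type} (b). Subtracting $1$ absorbs the excess, except for $(3,3;2,0)$. That term arises from $(4,4;3,\ell)$ with $\ell\leq2$, and gives $f+1=3-\ell$. This exceeds $t=4-2\ell$ only for $\ell=2$, as listed.
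\end{itemize}

\subsection{Removing two rows}\label{sec:tworows}
Let $g\geq1$ and $\ell+t^+\leq\alpha-3$. If $\alpha=\beta=3$, then $\ell=0$ and $g\geq3$. Keeping only the first two conditions in \eqref{secant} gives $\kappa^\flat(3,3;g,0)\leq\kappa^\flat(3,3;g-1,1)$, which is zero by the previous case. Otherwise write
\[2\alpha=3k+3+\epsilon,\qquad\epsilon\in\{0,1,2\}.\]
We have $4g\geq\alpha\beta-2\alpha+6\geq4(k+2)$. So we can replace the curve of genus $g-1$ by $C'\cup\Lambda$ with $k$ new flags at $(q_i,z_i)$. Here $C'$ has genus $g-2-k$, the line $\Lambda$ is attached at $u$ and $v$, the $q_i\in C'$ are general, and \emph{the $z_i$ lie on $\Lambda$}. As $\theta\to\infty$, the line becomes a flag at $(v,u)$. Taking $\tau=0$, $\theta^{-1/2}$ or $\infty$, we can send $(\mm(z_i),\ml(z_i))$ to any $(a_i,b_i)$ among $(u,u)$, $(v,u)$, $(v,v)$. The $i$th flag then reads
\[G(q_i,u)=G(q_i,v)=0,\qquad\partial_1G(q_i,b_i)=0,\qquad G(a_i,q_i)=0.\]
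Take $b_i=u$ for exactly $\alpha-2-k$ indices. This number lies between $0$ and $k$, and is positive if $\alpha\geq4$. Leave the original flag general if $\epsilon=0$. Place it at $(v,v')$ if $\epsilon=1$, and at $(v',v)$ if $\epsilon=2$, with $v'$ general. The rows $u$ and $v$ now each carry a divisor of degree $\alpha$, so both can be removed.

The original flag then leaves a flag, a singular point at $(v,v')$, or a pair, according as $\epsilon=0,1,2$. Let $H\subset K_{\alpha,\beta-2}$ be cut out by this and the $\ell$ pairs, and let $H_v$ be its subspace vanishing on the column $v$. Neither depends on $u$. Writing $g'=g-2-k$, we have the following upper bounds.
\[\begin{array}{c|c|c|c}
\epsilon&\dim H&\dim H_v&\nu\\\hline
0&\kappa^\flat(\alpha,\beta-2;g'+1,\ell)&\kappa^\flat(\alpha-1,\beta-2;g'+1,\ell)&2\alpha/3\\
1&\kappa^\flat(\alpha,\beta-2;g'+1,\ell)+1&(\kappa(\alpha-1,\beta-2;g',\ell)-1)^+&(2\alpha+5)/3\\
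2&\kappa(\alpha,\beta-2;g',\ell+1)&(\kappa(\alpha-1,\beta-2;g',\ell)-1)^+&(2\alpha+1)/3
\end{array}\]
The expected values are $t+k+1$ for $H$ and $t+2-\beta+\nu$ for $H_v$.

It remains to impose the $k+1$ points $(v,u)$ and $(a_i,q_i)$. With all $a_i=v$, these are general points of the column $v$. If $\alpha\geq4$, we may instead take one $a_i$ equal to $u$. We do so when the other $k$ points already cut $H$ down to $H_v$, and then $(u,q_i)$ acts as a general point of $C'\times C'$. Hence
\begin{equation}\label{tworows}
\kappa^\flat\leq\max(\dim H-k-1,\ \dim H_v-\eta,\ 0),\qquad\eta=\begin{cases}0&\alpha=3,\\1&\alpha\geq4.\end{cases}
\end{equation}

Exception (a) does not matter here, since there are too few pairs. An exception (b) for $H$ gives $\dim H\leq k+1$, because $k\geq1$, and $k\geq2$ when $\epsilon=1$. For $H_v$ and $\alpha\geq4$, an exception (b) gives $\dim H_v\leq1$; note that $(3,3;2,0)$ occurs only with $\epsilon=2$. For $\alpha=3$, the only candidate is $(2,4;2,0)$, which would force $t=2$.

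Finally, $\nu\leq\beta-2+\eta$ unless $\alpha=\beta=5$, so \eqref{tworows} gives $\kappa^\flat\leq t^+$. For $\alpha=\beta=5$ the inequality fails by one, which is harmless if $t<0$. The only other possibility is $(5,5;6,0)$, with $t=1$. There we use $k=2$, leave the flag general, and take $b_1=u$ and $b_2=v$. The rows carry divisors of degrees $5$ and $4$, so
\[\kappa^\flat\leq1+\max\bigl(\kappa^\flat(5,3;3,0)-3,\ \kappa^\flat(4,3;3,0)\bigr)=1.\]
This proves Proposition~\ref{complete}.\qed

\section{Incomplete linear series}\label{sec:tails}

Specializing $\beta$ tails to the same point $x$ lets us remove the column $x$ twice. So
\begin{equation}\label{period}
\kappa(\alpha,\beta;g,\ell,e)\leq\kappa(\alpha-2,\beta;g,\ell,e-\beta)\qquad(e\geq\beta),
\end{equation}
and the same holds in the presence of an arch. This settles Proposition~\ref{tails} when $g=0$ and $\beta\mid e$. From now on, assume that $g\geq1$ or that the characteristic is not $2$.

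\begin{lem}\label{sep}
Let $H\subset K_{\alpha,\beta}$ have dimension at least $2$. A general tail imposes two conditions on $H$ in each of the following cases:
\begin{enumerate}
\item $\alpha\leq g$, or $\alpha\leq g+1$ and the characteristic is not $2$;
\item $\alpha\leq g+2$, and the restriction of $H$ to a general row has dimension at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to find $y\in V^*$ such that the sections $G(\cdot,y)$, for $G\in H$, contain a separable pencil. For general $y$ they contain a pencil. Otherwise $H$ would consist of products $\varphi(x)\psi(y)$, and a nonzero product does not vanish on the diagonal. This pencil lies in $M$, which has $\alpha+2$ sections. In case (2), taking $y=\ml(c)$ gives a pencil in $M(-2c)$, which has $\alpha$ sections.

Now suppose that a general line bundle of degree $g+a-1$ has an inseparable pencil in characteristic $p$. It is then $\O(D)$ tensored with the Frobenius pullback of a line bundle of some degree $m$ with two sections. By the Brill--Noether theorem \cite{oss}, line bundles of the latter kind move in dimension at most $2m-g-2$. Therefore
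\[g\leq(g+a-1-pm)+(2m-g-2),\]
that is, $a\geq g+3+(p-2)m$. Our hypotheses exclude this.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tails}]
We use induction on $\alpha+\beta+e$. Let $H$ be cut out by $e-1$ tails. Then $\dim H\leq t^++2$, even in the exceptional cases of Proposition~\ref{complete}. One tail kills a space of dimension one, so it suffices to apply Lemma~\ref{sep} when $\dim H\geq2$.

Part (1) of the lemma covers $\alpha\leq g$ and $\alpha=1$. For the other $\alpha\leq g+2$, we compare $H$ with the corresponding space for $(\alpha,\beta-1)$. By induction its codimension in $H$ is at least $\min(\alpha,\dim H)\geq2$, unless it is exceptional. In that case $(\alpha,\beta)$ is $(3,4)$ or $(4,3)$, and its dimension is at most $2$ while $\dim H=4$. So part (2) applies.

Let $\alpha\geq g+3$. Removing a column costs at most $\beta$ dimensions, so by induction we may assume $t<\beta$. If $e\geq\beta$ we apply \eqref{period}. This succeeds unless $(\alpha,\beta;g,e)$ is $(6,2;2,2)$ or $(5,3;2,3)$. If $e<\beta$, then $\alpha\beta\leq4(\alpha-3)+3\beta-3$, which forces $\beta\in\{2,3\}$.

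If $\beta=3$, the inequality $t<\beta$ gives $g\geq3$, and so $\alpha\geq6$. Apply the transpose of the degeneration in Section~\ref{sec:tworows}, with $k=1$ and $\epsilon=0$, keeping the tails general. We get
\[\kappa\leq\max\bigl(\kappa(\alpha-2,3;g-2,0,e)-2,\ \kappa(\alpha-2,2;g-2,0,e)\bigr)\leq t^+.\]
If $\beta=2$, then $e=1$ and $g\geq2$. Attach a line $\Lambda$ and move the tail onto it, so that $G(u,y)=G(v,y)=0$. The columns $u$ and $v$ can now be removed, and \eqref{secant} leaves a pair. So $\kappa\leq\kappa(\alpha-2,2;g-1,1)$, which suffices unless $(\alpha,g)=(5,2)$.

Three cases with $g=2$ remain. A flag or a tail can be specialized to put a double point on a given row, and the flag then leaves a pair. Filling a row with one flag and two tails gives $\kappa(6,2;2,0,2)\leq\kappa(6,1;1,1)=0$. Filling a column with a flag, and then a row with a flag and a tail, gives
\[\kappa(5,2;2,0,1)\leq\kappa(4,2;1,1,1)\leq\kappa(4,1;0,2)=0.\]
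Putting two tails on a row gives $\kappa(5,3;2,0,3)\leq1+\kappa(5,2;2,0,1)=1$.
\end{proof}

\section{One arch}\label{sec:onearch}

We prove Proposition~\ref{onearch}. Here $\beta\geq4$. Let $k(\alpha)$ be as in Lemma~\ref{dual}, and put $t=\alpha\beta-4g-2e-\beta-2$. We must show that $k(\alpha)\leq t^+$.

It suffices to treat $e=0$. Indeed, \eqref{period} reduces us to $e<\beta$. For $\alpha\leq g$ the tails can then be added by Lemma~\ref{sep}(1). At $\alpha=g$ we have $t\geq0$, since $g(\beta-4)\geq3\beta$. Larger $\alpha$ follow from $k(\alpha)\leq k(\alpha-1)+\beta$.

Of the $\beta+2$ points of the arch, only $\beta+1$ are general. In each case below, we arrange that the remaining point disappears from the conditions.

\subsection*{Case 1: $3\leq\alpha\leq\beta$ with $\alpha\equiv\beta\pmod2$, or $(\alpha,\beta)=(5,4)$ with $t>0$}
Put $n=\min(\alpha,\beta)\geq3$ and $f=\alpha-n\leq t^+$. Label the points as $c,c',q_1,\dots,q_n$ and $\ell=(\beta-n)/2$ pairs. Take all but $q_n$ general, and apply (S). The limit hyperplane is tangent at $c$, and $q_n$ is a point of its residual divisor. That divisor is general of degree $g$ because $L$ is general, so the limit points are independent as (S) requires.

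We obtain $n$ distinct points $q_i$ on the row $c$. After removing the row, only the general points $(c,q_1)$ and $(c,q_2)$ and the pairs remain. Thus
\[k(\alpha)\leq f+\max\bigl(\kappa(\alpha,\beta-1;g,\ell)-2,\ \kappa(\alpha-1,\beta-1;g,\ell)\bigr).\]
The expected values are $t-f$ and $t-f-(\beta-3)$. An exception (b) is absorbed by the $2$ in the first term, and by $\beta-3\geq1$ in the second. Exception (a) arises only with $\ell=0$. So $k(\alpha)\leq t^+$.

\subsection*{Case 2: any other $\alpha$ with $t<0$}
Form $\ell=\lfloor r/2\rfloor$ pairs of general points by (P), and forget the other conditions. This forgets one condition if $\beta$ is odd. It forgets two if $\beta$ is even, but then $t\leq-2$. So $\kappa(\alpha,\beta;g,\ell)$ has nonpositive expected value. It is not exceptional, because $\alpha\neq\beta$ and $0<2\ell<\beta(\beta-1)-4$. Hence $k(\alpha)=0$.

\medskip
From now on $t\geq0$. This excludes $\alpha=1$, and it excludes $(\alpha,\beta)=(3,4)$ since there $g\geq2$. Note that $t\neq0$ for $(5,4)$. Degenerate $C$ to $C'\cup\Lambda$, with $\Lambda$ attached at $u$ and $v$. Let the arch pass through $r$ general points of $C'$ and a point $z\in\Lambda$.

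\subsection*{Case 3: $3\leq\alpha<\beta$ with $\alpha\not\equiv\beta\pmod2$ and $\beta\geq5$}
Label the points as $z,c',q_1,\dots,q_{\alpha-1}$ and $\ell=(\beta-\alpha+1)/2$ pairs. Pair $z$ with $q_1$ and $c'$ with $q_2$. Let $c'\to u$, which forces $z\to u$, and let $\theta\to0$. By (S) we obtain a flag at $(u,v)$, the points $(q_i,u)$, and the points $(u,q_1)$ and $(u,q_2)$. All the $q_i$ are general.

The row $u$ contains $\alpha$ points, counting $(v,u)$, so it can be removed. The flag leaves a singular point at $(u,v)$, which is a flag with one condition omitted. Therefore
\[k(\alpha)\leq\max\bigl(\kappa^\flat(\alpha,\beta-1;g,\ell)+1-2,\ \kappa(\alpha-1,\beta-1;g-1,\ell)-1,\ 0\bigr).\]
The expected values are $t$ and $t+5-\beta$. The first term is not exceptional, since its $\kappa^\flat$ has expected value $t+1>0$, and $\ell=1$ if $\beta-1=\alpha$. In the second term, an exception (b) is absorbed by the $1$.

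\subsection*{Case 4: $\alpha>\beta$ and $\alpha\geq6$}
Take the same limit, with points $z,c',q_1,\dots,q_\beta$ and no further pairs. Let $H$ be cut out by the flag. Let $H_{\mathrm r}$, $H_{\mathrm c}$, $H_{\mathrm{rc}}$ be its subspaces vanishing on the row $u$, on the column $u$, and on both. On these the flag leaves a singular point, a pair, and one general point. Proposition~\ref{complete} gives
\[\dim H\leq t+\beta+2,\qquad\dim H_{\mathrm r}\leq t+2,\qquad\dim H_{\mathrm c}\leq t+4,\qquad\dim H_{\mathrm{rc}}\leq(t+6-\alpha)^+\leq t.\]
Let $H'\subset H$ be cut out by the $\beta$ points $(q_i,u)$. By (E), $\dim H'\leq t+2$ and $\dim(H'\cap H_{\mathrm c})\leq t$. By (R), a form vanishing at all $\beta$ points $(u,q_i)$ lies in $H_{\mathrm c}$. So some two of these points cut $H'$ down to dimension at most $t$. We are free to choose which two of the $q_i$ are paired, and thus $k(\alpha)\leq t$.

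\subsection*{Case 5: $\alpha=2$}
Here $\beta\geq4g+2\geq6$. Pair $z$ with a point $q$, and let $\theta\to\infty$. We obtain a flag at $(v,u)$ and the conditions
\[G(v,q)=0,\qquad G(q,u)+\tau G(q,v)=0\quad(\tau\neq0).\]
The flag fills the row $u$. Once that row is removed, the row $v$ contains $u$ and $q$, so it can be removed too. The points $(v,u)$ and $(v,q)$ remain.

If $\beta$ is even, pair up the other $\beta$ points. Then
\[k(2)\leq\max\bigl(\kappa(2,\beta-2;g-1,\beta/2)-2,\ \kappa(1,\beta-2;g-1,\beta/2)\bigr)\leq t.\]
If $\beta$ is odd, pair up all but one point $q'$, and use (P) to direct it toward a point of the line $zq$. Since the rows $u$ and $v$ have been removed, its condition is $G(q',q)=0$. The row $q$ now contains $v$ and $q'$, and we remove it. Only the pairs and the general point $(v,u)$ remain, so
\[k(2)\leq\bigl(\kappa(2,\beta-3;g-1,(\beta-1)/2)-1\bigr)^+\leq t.\]
This proves Proposition~\ref{onearch}.\qed

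\section{Many arches}\label{sec:many}

\subsection{The normal bundle along an arch}
Let $X$ be a general BN-curve with $\rho\geq1$. Assume that $X$ specializes to a curve containing a general curve $C$ of genus $g_0\geq1$ and degree $g_0+r$. Let $R\subset H$ be a general arch on $X$.

Take general points $q,q'\in X$ and a general hyperplane $H'$ through them. The $\beta$ points of $R\cap H'$, together with $q$ and $q'$, are in linear general position in $H'$. Indeed, the choices of $H'$ with a point of $R\cap H'$ form an irreducible family, and $q,q'$ are independent of $\beta-1$ general points of $R$. Let $R'\subset H'$ be a general rational normal curve through these $r+1$ points. It is an arch on $X\cup R$.

\begin{lem}\label{balanced}
\begin{enumerate}
\item If $r$ is even or $g_0\geq2$, then $N_R[\leadsto X]\simeq\O(r+2)^\beta$.
\item If $r\geq5$, then $N_R[\leadsto X][\leadsto R']\simeq\O(r+3)^\beta$.
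\end{enumerate}
\end{lem}

\begin{proof}
Put $m=0$ in (1) and $m=1$ in (2). The bundle has slope $r+2+m$, so it suffices to show that its dual, twisted by $\O_{\pp^1}(r+1+m)$, has no sections. Before modifying, these sections are the forms
\[(x-y)^2F(x,y)+\psi(x)\,s_H.\]
Here $s_H$ is the equation of $H$, the form $F$ has bidegree $(m,\beta-2)$, and $\deg\psi=m+2$. A direction in $H$ imposes a condition on $F$ alone. Once $F=0$, a direction transverse to $H$ imposes a zero on $\psi$. So we need a specialization in which the directions in $H$ kill $F$, and $m+3$ directions are transverse to $H$.

Move the points of $R\cap X$ onto $C$. Degenerate $C$ to a curve $C''$ of genus $g_0$ spanning $\pp^{r-k}$, together with $k\leq\beta/2$ general lines. Attach the lines at $k$ out of $r+1-k$ points of a general hyperplane section of $C''$. Let $R$ pass through the other $r+1-2k$ points and through two general points on each line. Each line lies in $H$ and imposes a general pair on $F$. The other directions are transverse to $H$.

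For (1) with $r$ even, take $k=(r-2)/2$. Then $F$ has $r-2$ zeros and degree $r-3$, and three directions are transverse.

For (1) with $r$ odd, take $k=(r-3)/2$, and make the hyperplane tangent to $C''$ at one of the four remaining points, $b$. This is possible because $g_0\geq2$. The residual divisor $D$ is general of degree $g_0-2$. The points stay in linear general position, since $h^0(\O(p+b+D))=1$ for each of them $p$. The pairs determine $F$ up to scale. Projecting from the $k$ lines maps $R$ to a general conic through four points, and the resulting form at $b$ is the tangent line of that conic. This differs from the image of $T_bC''$, so the condition at $b$ kills $F$. Three directions are transverse.

For (2), take $k=\lfloor\beta/2\rfloor$. Use (P) to form $\beta-1-k$ pairs among the points of $R\cap R'$, which are general on $R$. The unpaired directions of $R'$ are transverse to $H$. In all there are four transverse directions and $\beta-1$ general pairs. These kill $F$, because $\kappa(2,\beta-1;0,\beta-1)=0$ for $\beta\geq4$.
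\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
Let $X_i$ be a general BN-curve of degree $\deg C+i(r-1)$ and genus $g+ir$. We show by induction on $i<h$ that $N_{X_i}[\leadsto R]$ satisfies interpolation for a general arch $R$. The case $i=0$ is Proposition~\ref{onearch}.

Degenerate $X_{i+1}$ to $X_i\cup R$, and its arch to the curve $R'$ above. By Lemmas~\ref{balanced}(2) and~\ref{glue}(1), it suffices to prove interpolation for
\[N_{X_i}[\leadsto R][q\to w][q'\to w'],\]
where $w,w'$ are the tangent directions of $R'$. By (P) we can specialize $w$ and $w'$ to two points of $R\cap H'$. As $H'$ varies, these are independent general points of $R$. The points of $R$ span $H$, and hence span the normal spaces at $q$ and $q'$. So Lemma~\ref{glue}(2) completes the induction.

Finally, degenerate $X_h$ to $X_{h-1}\cup R$ and apply Lemmas~\ref{balanced}(1) and~\ref{glue}(1).
\end{proof}

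\subsection{Curves in $\pp^3$ and $\pp^4$}

\begin{proof}[Proof of Proposition~\ref{low}]
Put $h=g+r-d\geq1$. Note that \eqref{small} is automatic.

Let $r=4$. Degenerate to a general curve $C$ of genus $\rho$ and degree $\rho+4$, with $h$ general $6$-secant rational normal quartics $R_i$. The formula for $w_i$ and the limit (P) apply equally to these quartics. To compute $N_{R_i}[\leadsto C]$, degenerate $C$ so that the six points lie on a rational normal quartic component, and apply (P) to that component. Since $\kappa(2,3;0,3)=0$, we get $N_{R_i}[\leadsto C]\simeq\O(8)^3$. By Lemma~\ref{glue}(1) we are reduced to $N_C[\leadsto R_1]\cdots[\leadsto R_h]$. By (P) its modifications specialize to $3h$ general pairs. The numbers $\kappa(\alpha,3;\rho,3h)$ avoid (b). For $\alpha=3$, either $\sigma\leq0$, or $(\rho,h)=(0,1)$ and $\sigma=t$. So Lemma~\ref{dual} applies.

Let $r=3$ and $(d,g)\neq(6,4)$. Degenerate to a general curve $C$ of genus $g_0=\rho+h\geq2$ and degree $g_0+3$, with $h$ arches, which are conics. Lemmas~\ref{balanced}(1) and~\ref{glue}(1) reduce us to $N_C[\leadsto R_1]\cdots[\leadsto R_h]$. Degenerate $C$ to $C'\cup\Lambda$, with $\Lambda$ attached at $u$ and $v$. A general plane through $\Lambda$ meets $C'$ in at least two further points. Let $R_i$ be a general conic in such a plane through two of them. It meets $\Lambda$ in two general points.

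We have $N_\Lambda[\leadsto C']\simeq\O(2)^2$. In any bundle $\O(a)^2\supset N_\Lambda$ with $a\geq2$, a general plane defines a subbundle $\O(1)$, whose direction is not constant. So each conic turns $\O(a)^2$ into $\O(a+1)^2$. By Lemma~\ref{glue}(1) we are left with $N_{C'}[u\to v][v\to u]$, modified in general directions at $2h$ points.

Before these last modifications, $k(\alpha)=\kappa(\alpha,2;g_0-1,1)$. This is at most $t^+$, except that $k(3)$ may be $1$ when $g_0=2$. By (R) and (E), a modification in a general direction replaces $k(\alpha)$ by at most $\max(k(\alpha)-1,k(\alpha-1))$. The first modification removes the exception, and all of them preserve the bound in Lemma~\ref{dual}.
\end{proof}

\section{Canonical curves of even genus}\label{sec:canonical}

We prove Proposition~\ref{canonical}. Let $r=2n-1$ with $n\geq4$. Line bundles of degree at least $r+1$ are effective. So it suffices to find a nodal canonical curve $X$ with line bundles $\cM_\pm$ such that
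\[\deg\cM_-=-(r+6),\quad H^1(N_X\otimes\cM_-)=0,\qquad\deg\cM_+=-(r+7),\quad H^0(N_X\otimes\cM_+)=0.\]

\subsection{The curve}
Take distinct scalars $x_k$ and distinct scalars $y_k$, for $k\in\mathbb Z/n$. The points
\[P_k=(x_k,y_k),\qquad Q_k=(x_{k+1},y_k)\]
are the vertices of a plane polygon with horizontal and vertical sides. We choose all parameters general except $x_3$, which is the $x$-coordinate of the intersection of the lines $P_0Q_1$ and $P_2Q_3$. It does not involve $x_1$, and it differs from the other $x_k$.

Identify $\pp^r$ with the projective space of functions on the $2n$ vertices, and let $e_j$ be the indicator function of the vertex $j$. Let $x,y$ be the coordinate functions. Let $x'$ be the value of $x$ at the horizontal neighbor, and $y'$ the value of $y$ at the vertical neighbor. Consider the lines and the rational normal curves of degree $n-1$
\[A_k=\langle e_{Q_{k-1}},e_{P_k}\rangle,\qquad B_k=\langle e_{P_k},e_{Q_k}\rangle,\qquad Y(s)=\frac1{s-x},\qquad Z(s)=\frac1{s-y}.\]
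The curve $Y$ meets $A_k$ at $s=x_k$, and $Z$ meets $B_k$ at $s=y_k$. At $s=\infty$ they meet at the constant function $1$, with tangent directions $x$ and $y$.

The trees $X_1=Y\cup\bigcup A_k$ and $X_2=Z\cup\bigcup B_k$ meet in the set $\Gamma$ consisting of $1$ and the $e_j$. Their union $X$ is nodal of genus $r+1$. The bundle $\O_X(1)$ has the multidegree of $\omega_X$ and at least $r+1$ sections, so $X$ is canonically embedded.

\subsection{Conormal sections}
By \eqref{node}, the fiber of $N_X^\vee(1)$ at a node has coordinates $(c,\chi)$. Here $c$ is a linear form vanishing on the tangent plane, and $\chi$ is the derivative of $c$ along either branch, evaluated on the tangent vector of the other.

On either tree, let $\cM_a$ have degree $-2$ on each line and $-1-a$ on $Y$ or $Z$. By Serre duality, $H^1(X_2,N_X\otimes\cM_a)$ is dual to a space of conormal sections $c$. These are constant on each $B_k$, and polynomial of degree at most $a$ on $Z$. The constant $c(y_k)$ vanishes on $B_k$ and on the two lines adjacent to it. Moreover $\chi=0$, so the derivative $c'(y_k)$ vanishes on $B_k$. Thus $c(s)$, viewed as a function on the vertices, is divisible by $(s-y)^2(s-y')$.

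For $a=2$ this forces $c=0$. For $a=3$ we get
\[c(s)=(s-y)^2(s-y')\,\gamma,\qquad\gamma\in U=\langle1,x,y,y',yy'\rangle^\perp.\]
The conditions on $\gamma$ say that $c$ annihilates $Z$ and its tangent lines, and annihilates the tangent line of $Y$ at $1$. We check below that these five functions are independent, so $\dim U=r-4$. On either tree $N_X\otimes\cM_a$ has Euler characteristic $2r+1-a(r-1)$. Therefore, on both trees, $N_X\otimes\cM_2$ has $h^1=0$ and $h^0=3$. On $X_2$ we also have $h^0(N_X\otimes\cM_3)=0$.

Let $\cM_-$ restrict to $\cM_2$ on $X_1$ and to $\cM_2(\Gamma)$ on $X_2$. It has degree $-(r+6)$, and $H^1(N_X\otimes\cM_-)=0$. Let $\cM_+$ restrict to $\cM_2$ on $X_1$ and to $\cM_3(\Gamma)$ on $X_2$, with general gluing. It has degree $-(r+7)$. It remains to show that every section of $N_X\otimes\cM_+$ vanishes on $X_1$, since it then vanishes on $X_2$ as well.

\subsection{Normal sections}
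Along a branch with parameter $\xi$ at a node, a section of $N_X(-1)$ has the form $\pi v/\xi+w+O(\xi)$, where $v$ is the tangent vector of the other branch. It pairs with $(c,\chi)$ to give $\pi\chi+c(w)$. So its value at the node is given by $\pi$ and by $w$ modulo the tangent plane.

For an affine function $b\in\langle1,x,y\rangle$, consider along $Y$ the vector
\[\sigma_b(s)=\frac b{(s-x)^2(s-x')}.\]
At $\infty$, the polar part of $s^4\sigma_b$ is $sb$, which lies in the tangent plane. At $x_k$, the polar part of $(s-x_k)\sigma_b$ lies along $A_k$. So $\sigma_b$ is a section of $N_X(-1)(\sum x_k-4\cdot\infty)=N_X\otimes\cM_2$ on $Y$. Expanding at $x_k$, we find that $\pi$ is a nonzero constant times
\[\pi_k(b)=\frac{b(P_{k-1})}{x_k-x_{k-1}}-\frac{b(Q_k)}{x_k-x_{k+1}},\]
and that
\[w=\frac{b(P_{k-1})}{(x_k-x_{k-1})^2}\,e_{P_{k-1}}+\frac{b(Q_k)}{(x_k-x_{k+1})^2}\,e_{Q_k}.\]
The tangent vector of $Y$ at $x_k$ is the function $T_k=1/(x_k-x)$, set to zero at the two vertices of $A_k$.

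Hence $\sigma_b$ extends over $A_k$ as a sum of three simple poles, one at each node. They point toward $e_{P_{k-1}}$, $e_{Q_k}$ and $T_k$, and their residues are nonzero constants times $b(P_{k-1})$, $b(Q_k)$ and $\pi_k(b)$. These extensions account for all three dimensions of sections on $X_1$.

Let $\varphi_j(b,\gamma)$ be the pairing of $\sigma_b$ with $c$ at $j\in\Gamma$. At $e_{P_k}$ we have $\chi=0$, so for some nonzero constants $a_k,a_k'$,
\[\varphi_{P_k}(b,\gamma)=a_k\,b(P_{k-1})\,\langle c(y_k),e_{P_{k-1}}\rangle+a_k'\,\pi_k(b)\,\langle c(y_k),T_k\rangle.\]
Suppose $\sigma_b$ extends to $X$. Its pairing with $c$ is then a section of $\omega_{X_2}(\Gamma)$. The residue theorem gives $\sum_j\lambda_j\varphi_j(b,\gamma)=0$ for all $\gamma\in U$, where the $\lambda_j$ are general gluing constants. So it suffices to show that some linear combination of the maps $\varphi_j\colon\langle1,x,y\rangle\to U^*$ is injective.

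\subsection{Conclusion}
Put $\phi=(y_1-y)^2(y_1-y')\,T_1$. We claim that the eight functions
\[y,\quad\phi,\quad e_{P_0},\quad e_{P_2},\qquad1,\quad x,\quad y+y',\quad yy'\]
are linearly independent. The last four are constant along each vertical side. In a linear relation, take the difference along the sides $x=x_1$, $x_3$, $x_0$, $x_2$, in this order. This shows successively that the coefficients of the first four functions vanish. Here we use that $\phi$ is zero on the side $x=x_1$, and that its difference along $x=x_3$ is
\[\pm\frac{(y_1-y_2)(y_1-y_3)(y_2-y_3)}{x_1-x_3}\neq0.\]
The functions $1$, $y+y'$, $yy'$ are independent on the three sides $x=x_0,x_2,x_3$, and $x_1$ is general. This proves the claim.

Consequently $\varphi_{P_1}$ has rank two, with image spanned by $e_{P_0}$ and $\phi$. Its kernel is spanned by the affine function $b_0$ vanishing at $P_0$ and $Q_1$. Our choice of $x_3$ says exactly that $\pi_3(b_0)=0$, while $b_0(P_2)\neq0$. So $\varphi_{P_3}(b_0)$ is a nonzero multiple of $e_{P_2}$, which is not in the image of $\varphi_{P_1}$. A general combination of $\varphi_{P_1}$ and $\varphi_{P_3}$ is therefore injective. This proves Proposition~\ref{canonical}, and with it Theorem~\ref{main}.\qed

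\end{document}
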